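\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dD}{\delta_{\mathrm{D}}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Frechet}{Fr\'echet}

\begin{document}
\title{Discrete \Frechet{} Distance to a $\kappa$-Bounded Curve: Tight Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aronov, Har-Peled, Knauer, Wang and Wenk showed that the discrete \Frechet{} distance between two $n$-vertex curves in $\R^d$ can be $\eps$-approximated in roughly $n\kappa^d/\eps^d$ time if one of the curves is $\kappa$-bounded. We reduce this, up to logarithmic factors, to $n\kappa/\sqrt{\eps}$ in the plane and to $n\kappa^{d-1}/\eps^{d-2}$ for $d\ge3$. In three dimensions, for example, $\kappa^3/\eps^3$ becomes $\kappa^2/\eps$. For the $L_1$ and $L_\infty$ norms we obtain $n\kappa^{d-1}/\eps^{d-1}$. In the second part we prove that, under the Orthogonal Vectors Hypothesis, none of these exponents can be lowered, in any dimension $d\ge2$.
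\end{abstract}

\section{Introduction}

The \Frechet{} distance compares two curves by letting two points traverse them, neither ever moving backward, and asking how close to each other the points can be kept. In the discrete version the points hop from vertex to vertex. For curves with $n$ and $m$ vertices, both versions can be computed in roughly $nm$ time \cite{AG,EM}. Reductions from the Orthogonal Vectors problem indicate that nearly quadratic time is needed \cite{Bri}, even for approximation factors below $3$ \cite{BOS}. Larger constant factors have recently become available in strongly subquadratic time \cite{CHZ,HO,HWZ}, but a factor close to one calls for an assumption on the input.

An early such assumption is due to Alt et al.\ \cite{AKW}. Informally, a curve is \emph{$\kappa$-bounded} if between any two of its points it makes no detour larger than about $\kappa$ times their distance. Aronov et al.\ \cite{AHKWW} proved that one such curve is enough. If $\pi$ is an arbitrary curve with $n$ vertices and $\sigma$ is a $\kappa$-bounded curve with $m$ vertices, they $\eps$-approximate the discrete \Frechet{} distance in $O((m+n\kappa^d/\eps^d)\log(n/\eps))$ time. We know of no later improvement in this setting. When \emph{both} curves are $\kappa$-bounded, Driemel et al.\ \cite{DHW} obtained a similar bound for the continuous distance, and Bringmann and K\"unnemann \cite{BK} lowered the factor $(\kappa/\eps)^d$ to $(\kappa/\sqrt\eps)^d$ for both versions.

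Other input models are better understood. Fast algorithms and conditional lower bounds are known for $c$-packed curves \cite{DHW,Bri,BK,BDHR}, including the case of only one $c$-packed curve \cite{CHHO}. They are also known for low-density curves \cite{CHUR}, which cover the backbone curves of \cite{AHKWW}. These results do not settle our problem: a $\kappa$-bounded curve can be arbitrarily long inside a fixed ball, and the low-density algorithms restrict both curves.

\paragraph{Our results.}
Fix $d\ge2$, and put
\[
K=\frac{\kappa^{d-1}}{\eps^{\gamma}},\qquad\text{where}\qquad
\gamma=\begin{cases}\max\{d-2,\,1/2\}&\text{for the Euclidean norm,}\\ d-1&\text{for any other norm.}\end{cases}
\]
In Section~\ref{sec:alg} we give a deterministic $\eps$-approximation algorithm that runs in $O((m+nK)\log^4((n+m)/\eps))$ time if $\sigma$ is $\kappa$-bounded (Theorem~\ref{thm:upper}). The table compares the factors multiplying $n$, with logarithms omitted. For $d\le4$ the new Euclidean bound is also better than that of \cite{BK}, although it assumes nothing about $\pi$.
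\begin{center}
\begin{tabular}{l|c|ccc}
 & $\kappa$-bounded & $d=2$ & $d=3$ & $d\ge4$\\ \hline
Aronov et al.\ \cite{AHKWW} & one curve & $\kappa^2/\eps^2$ & $\kappa^3/\eps^3$ & $\kappa^d/\eps^d$\\
Bringmann and K\"unnemann \cite{BK} & both curves & $\kappa^2/\eps$ & $\kappa^3/\eps^{3/2}$ & $\kappa^d/\eps^{d/2}$\\
Here, $L_2$ & one curve & $\kappa/\sqrt\eps$ & $\kappa^2/\eps$ & $\kappa^{d-1}/\eps^{d-2}$\\
Here, $L_1$ and $L_\infty$ & one curve & $\kappa/\eps$ & $\kappa^2/\eps^2$ & $\kappa^{d-1}/\eps^{d-1}$
\end{tabular}
\end{center}

The algorithm builds on three earlier ideas. From \cite{AHKWW} we take simplification with fuzzy decisions, and the insight that only the places where $\sigma$ crosses a sphere around a vertex of $\pi$ matter. From \cite{BK} we take the observation that two small, distant pieces of curves behave like curves on a line. Hierarchical decompositions of the free-space diagram appear in \cite{AFPY,BDHR}. The new step is to process a one-dimensional block without reading its rows. A small piece of $\sigma$ then has to be opened only if it is close to \emph{two} spheres whose centers are sufficiently far apart, and this saves a dimension.

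In Section~\ref{sec:lower} we show that the bound is optimal. For $m=n$, and for the Euclidean norm as well as every polyhedral norm, time $O(n\min\{n,K\}^{1-\eta})$ with $\eta>0$ would refute the Orthogonal Vectors Hypothesis (Theorem~\ref{thm:lower}). This holds for every polynomial dependence of $\kappa$ and $1/\eps$ on $n$. In particular, under this hypothesis the bound of \cite{BK} does not extend to a single $\kappa$-bounded curve when $d\ge5$.

\section{Preliminaries}

We use the real RAM with the floor function. Hidden constants may depend on $d$ and on the norm. Throughout, $\kappa\ge1$ and $0<\eps\le1$.

A curve $\sigma$ is \emph{$\kappa$-bounded} if, for any two points $x,y$ on it, the subcurve $\sigma(x,y)$ lies in the union of the balls of radius $\frac\kappa2\|x-y\|$ around $x$ and $y$. This implies
\begin{equation}\label{eq:bounded}
\diam\sigma(x,y)\le2\kappa\|x-y\|.
\end{equation}
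Conversely, \eqref{eq:bounded} for all $x,y$ implies that $\sigma$ is $4\kappa$-bounded. A change of norm therefore changes $\kappa$ by at most a constant factor.

\paragraph{Discrete \Frechet{} distance.}
Let $\pi=\langle p_1,\dots,p_n\rangle$ and $\sigma=\langle q_1,\dots,q_m\rangle$. A \emph{diagram} is a grid of white and black cells $(i,j)$, where $i$ is the column and $j$ is the row. A \emph{path} visits only white cells, and moves in steps $(1,0)$, $(0,1)$ and $(1,1)$. A cell is \emph{reachable} if a path leads to it from $(1,1)$. A path from the first cell to the last is \emph{viable}.

In the \emph{free-space diagram} for a threshold $\delta$, the cell $(i,j)$ is white iff $\|p_i-q_j\|\le\delta$. The discrete \Frechet{} distance $\delta^*=\dD(\pi,\sigma)$ is the least $\delta$ for which this diagram has a viable path. It satisfies the triangle inequality.

\paragraph{Approximations.}
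An \emph{$\eps$-approximation} is a number in $[(1-\eps)\delta^*,(1+\eps)\delta^*]$. Given $\delta>0$, an \emph{$\eps$-fuzzy decision procedure} must answer ``yes'' if $\delta^*\le\delta$, and ``no'' if $\delta^*>(1+\eps)\delta$.

\section{Approximation Based on Repeated Simplification}\label{sec:alg}

\subsection{From fuzzy decisions to an approximation}

The following reduction is due to Aronov et al.\ \cite[Theorem 3.1]{AHKWW}. Appendix~\ref{app:search} repeats the short argument in a form that covers every norm.

\begin{lemma}\label{lem:search}
Given an $\eps$-fuzzy decision procedure with running time $T(\eps)$, one can $\eps$-approximate $\delta^*$ in $O(N\log N+T(1)\log N+T(\eps/3)\log(2/\eps))$ time, where $N=n+m$.
\end{lemma}

It remains to design the decision procedure. Let $\mu$ be the largest power of $1/4$ with $\mu\le\eps/15$, and scale the input so that $\delta=1-\mu$.

\subsection{A hierarchy of simplifications}

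The \emph{greedy $r$-simplification} of a sequence keeps the first point, and then repeatedly keeps the first later point at distance more than $r$ from the last point kept. Let $\sigma_\mu$ be the greedy $\mu$-simplification of the vertices of $\sigma$. For $r=\mu,2\mu,\dots,1/2$, let $\sigma_{2r}$ be the greedy $2r$-simplification of $\sigma_r$. All of these take $O(m\log(1/\mu))$ time.

We have $\dD(\sigma,\sigma_\mu)\le\mu$. From now on $q_1,\dots,q_m$ denote the vertices of $\sigma_\mu$, and they index the rows. We shall define a diagram $\mathcal M$ such that
\begin{equation}\label{eq:fuzzy}
\|p_i-q_j\|\le1\ \Longrightarrow\ (i,j)\text{ is white}\ \Longrightarrow\ \|p_i-q_j\|\le1+12\mu.
\end{equation}
If $\delta^*\le\delta$, then $\mathcal M$ has a viable path. If $\mathcal M$ has a viable path, then $\delta^*\le1+13\mu\le(1+\eps)\delta$. So it suffices to test $\mathcal M$ for a viable path.

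Each vertex of $\sigma_r$ starts a \emph{piece} $v$ of \emph{level} $r$. The piece consists of the rows from this vertex up to, but excluding, the next vertex of $\sigma_r$. The starting vertex is its \emph{anchor} $a_v$. The pieces form a forest whose roots have level $1$ and whose leaves are single rows. If $v$ has level $r$, then the anchors of its children are within distance $r$ of $a_v$. Summing over the levels, all vertices of $v$ are within distance less than $2r$ of $a_v$.

\begin{lemma}\label{lem:pack}
A ball of radius $r$ contains $O(\kappa^{d-1})$ anchors of level $r$.
\end{lemma}
\begin{proof}
Ignore the last vertex of $\sigma_r$, and let $x_1,\dots,x_k$ be the other anchors in the ball, in order. Let $A_i$ be the arc of the original curve that starts at $x_i$ and ends when it first reaches distance $r$ from $x_i$. It ends before the next anchor of level $r$.

Between any two arcs of odd index lies a third arc, of diameter at least $r$. By \eqref{eq:bounded}, the odd arcs are therefore at distance at least $r/(2\kappa)$ from each other. On each odd arc $A_i$, choose points at distances $0,\,r/(2\kappa),\,2r/(2\kappa),\dots$ from $x_i$. This gives at least $\kappa k$ points in a ball of radius $2r$, pairwise at least $r/(2\kappa)$ apart. Hence $\kappa k=O(\kappa^d)$.
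\end{proof}

\subsection{Epochs and the approximate diagram}

We think of the column index as time. A piece $v$ of level $r>\mu$ is \emph{cut} at time $i$ if
\[
\bigl|\,\|p_i-a_v\|-1\,\bigr|\le2r.
\]
Leaves are never cut. If $v$ is not cut, then either all or none of its vertices are within distance $1$ of $p_i$. If $v$ is cut, then so is its parent, whose anchor is within distance $2r$ of $a_v$.

An \emph{epoch} of $v$ is a maximal time interval $[s,t]$ during which $v$ is cut. It is \emph{narrow} if the norm is Euclidean, $r\le\sqrt\mu$, and $\|p_i-p_s\|\le\mu/r$ for all $i\in[s,t]$. Otherwise it is \emph{wide}.

A piece is \emph{visited} at time $i$ if all its proper ancestors are in wide epochs at that time. A visited piece that is not itself in a wide epoch is \emph{terminal}. At each time, the terminal pieces partition the rows. A piece that is visited at one time of its epoch is visited throughout the epoch, because each ancestor stays cut and so stays in one epoch.

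\paragraph{The diagram $\mathcal M$.}
Let $v$ be terminal at time $i$. If $v$ is not cut, its cells in column $i$ get their colors from the free-space diagram for threshold $1$. The column is then monochrome on $v$.

Otherwise $v$ is in a narrow epoch $[s,t]$. Let $\bar q_j$ be $q_j$ rounded to a fixed grid of side $\mu/\sqrt d$. For $j\in v$, we color $(i,j)$ white iff
\begin{equation}\label{eq:color}
\|p_i-a_v\|^2-2\langle p_s-a_v,\ \bar q_j-a_v\rangle\le1+12\mu.
\end{equation}
To check \eqref{eq:fuzzy}, write
\[
\|p_i-q_j\|^2=\|p_i-a_v\|^2-2\langle p_i-a_v,\ q_j-a_v\rangle+\|q_j-a_v\|^2.
\]
Dropping the last term changes the value by at most $4r^2\le4\mu$. Replacing $p_i$ by $p_s$ in the inner product changes it by at most $2(\mu/r)(2r)=4\mu$. Replacing $q_j$ by $\bar q_j$ changes it by at most $2\|p_s-a_v\|\mu\le4\mu$. The left side of \eqref{eq:color} is thus within $12\mu$ of $\|p_i-q_j\|^2$, and \eqref{eq:fuzzy} follows.

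The first term in \eqref{eq:color} depends only on $i$, and the second only on $j$. So the columns of a narrow epoch are \emph{nested} on $v$: their sets of white rows in $v$ are totally ordered by inclusion. We also add a black column $0$, at which time no piece is cut.

\begin{observation}\label{obs:mono}
Let $v$ be visited at time $i\ge2$. If it is not visited at time $i-1$, then column $i-1$ is monochrome on its parent. In any case, if $v$ is not cut at time $i-1$, then column $i-1$ is monochrome on $v$.
\end{observation}
\begin{proof}
In the first case, some proper ancestor $u$ of $v$ is terminal at time $i-1$, and is in a wide epoch at time $i$. If $u$ were cut at time $i-1$, it would be in that same wide epoch, and would not be terminal. So $u$ is not cut, and column $i-1$ is monochrome on $u$. If instead $v$ is visited and not cut at time $i-1$, then it is itself terminal at that time.
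\end{proof}

\paragraph{The number of visited pieces.}
For the Euclidean norm, put $c_r=\mu^{-1/2}$ if $d=2$, and $c_r=r^{3-d}/\mu$ if $d\ge3$. For other norms, put $c_r=r^{1-d}$.

\begin{lemma}\label{lem:count}
At any time, $O(\kappa^{d-1}c_r)$ pieces of level $r<1$ are visited, and $O(\kappa^{d-1})$ roots are cut.
\end{lemma}
\begin{proof}
Fix a time $i$. We show that the anchors of the level-$r$ pieces in wide epochs can be covered by $O(c_r)$ balls of radius $r$. The anchors of their children can then be covered by $O(c_{r/2})$ balls of radius $r/2$, and Lemma~\ref{lem:pack} gives the first claim. The second claim is immediate, since the anchor of a cut root is within distance $3$ of $p_i$.

A set whose $r$-neighborhood has volume $V$ can be covered by $O(V/r^d)$ balls of radius $r$. The anchors of cut pieces lie in a shell around $p_i$ whose $r$-neighborhood has volume $O(r)$, so $O(r^{1-d})$ balls suffice. This is $O(c_r)$ if the norm is not Euclidean, or if $r>\sqrt\mu$.

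Now let the norm be Euclidean and $r\le\sqrt\mu\le1/4$. A wide epoch that contains $i$ contains two vertices of $\pi$ more than $\mu/r$ apart. It therefore contains a vertex at distance more than $\mu/(2r)$ from $p_i$. Being an interval, it contains either the last such vertex before $p_i$ or the first such vertex after $p_i$. These two candidates do not depend on the piece.

Let $p'$ be one of them, and let $\ell=\|p_i-p'\|>\mu/(2r)$. We must cover the set $X$ of points whose distances to $p_i$ and to $p'$ both lie in $[1-2r,1+2r]$. If $X$ is nonempty, then $\ell\le3$. A point $x$ in the $r$-neighborhood of $X$ satisfies
\[
\bigl|\,\|x-p_i\|^2-\|x-p'\|^2\,\bigr|\le12r,
\]
so it is within $6r/\ell$ of the bisector of $p_i$ and $p'$. Radial projection to the unit sphere around $p_i$ moves $x$ by at most $3r\le9r/\ell$. Hence the projection lies in a slab of width $w=30r/\ell$.

A slab of width $w$ meets the unit sphere in area $O(w)$ if $d\ge3$, and in length $O(\sqrt w)$ if $d=2$. The volume of the neighborhood is $O(r)$ times this quantity. The number of balls needed is thus $O(r^{2-d}/\ell)=O(r^{3-d}/\mu)$ for $d\ge3$, and $O((r\ell)^{-1/2})=O(\mu^{-1/2})$ for $d=2$.
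\end{proof}

\paragraph{Row queries.}
Let $v$ be a terminal piece in a narrow epoch. A \emph{row query} specifies a column of the epoch and a subinterval of $v$. It asks for the first or last white or black row there.

\begin{lemma}\label{lem:query}
After $O(m\log^2N\log(1/\mu))$ preprocessing, a row query on a piece of level $r$ takes $O((r/\mu)^{\max\{d-3,0\}}\log^2N)$ time.
\end{lemma}
\begin{proof}
By \eqref{eq:color}, the query asks for the first or last point $\bar q_j$ of an index interval that lies in an open or closed halfspace. For $d>3$, group the rows of each piece by the last $d-3$ coordinates of $\bar q_j$. This gives $O((r/\mu)^{d-3})$ groups. For $d\le3$, use a single group. Within a group the problem is at most three-dimensional.

Store each group, in row order, in a balanced binary tree. At every node, store the Dobkin--Kirkpatrick structure for the points below it. For $k$ points in $\R^3$, this structure is built in $O(k\log k)$ time and finds an extreme point in a query direction in $O(\log k)$ time \cite{DK}. One such query tells whether the node has a point in the halfspace. Testing the $O(\log N)$ canonical nodes of the interval, and descending from the first or last successful one, takes $O(\log^2N)$ time per group. The preprocessing takes $O(m\log^2N)$ time per level.
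\end{proof}

\subsection{Reachability in nested columns}

Consider an interval $J=[f,l]$ of rows. Let $w_i$ be the first white row of column $i$ in $J$, or $\infty$ if there is none. Let $b_i$ be the first black row, or $l+1$ if there is none. The next lemma is related to the greedy algorithm of \cite{BK} for separated curves on a line. What matters here is that it needs only two numbers per column.

\begin{lemma}\label{lem:corner}
Let the columns $s,\dots,t$ be nested on $J$. There is a path within $J$ from $(s,f)$ to column $t$ iff
\begin{equation}\label{eq:alive}
w_i<\max_{s\le h\le i}b_h\qquad\text{for all }i\in[s,t].
\end{equation}
In that case, the lowest row in which such a path can end is $W_t=\max_{s\le i\le t}w_i$.
\end{lemma}
\begin{proof}
Suppose that the path visits $(i,j)$. Then each of the rows $f,\dots,j$ has a white cell in one of the columns $s,\dots,i$. All these rows are white in the column $h\in[s,i]$ with the largest white set, so $b_h>j\ge w_i$. The path also ends in a row that is at least $j\ge w_i$.

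Conversely, assume \eqref{eq:alive}. Row $W_t$ is the first white row of the column with the smallest white set, so it is white in all of the columns $s,\dots,t$. We show by induction on $t$ that a path leads to $(t,W_t)$. For $t=s$, condition \eqref{eq:alive} says that $(s,f)$ is white. If $W_t=W_{t-1}$, we step right. Otherwise $W_t=w_t>f$, and so $b_t=f$. By \eqref{eq:alive}, some $h<t$ has $b_h>W_t$. Go to $(h,W_h)$, then up to $(h,W_t)$, and then right.
\end{proof}

The \emph{state} of $J$ at time $i$ consists of two items: the lowest reachable row $\low(i)$ of column $i$ in $J$ (or $\infty$), and a bit $\tp(i)$ telling whether $(i,l)$ is reachable. The \emph{entry bit} $e(i)$ is $1$ if $(i,f-1)$ or $(i-1,f-1)$ is reachable, or if $(i,f)=(1,1)$.

If column $i$ is monochrome on $J$, its state is given by
\begin{equation}\label{eq:mono}
\low(i)=\begin{cases}\infty&\text{if it is black,}\\ f&\text{if it is white and }e(i)=1,\\ \low(i-1)&\text{otherwise.}\end{cases}
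\end{equation}
The reachable rows of $J$ are then exactly those from $\low(i)$ upward, which also determines $\tp(i)$.

\begin{lemma}\label{lem:online}
Let the columns $s,\dots,t$ be nested on $J$, and let column $s-1$ be monochrome on $J$, with known state. If the entry bits arrive one at a time, each state can be computed on arrival with $O(1)$ row queries and $O(\log N)$ amortized additional time.
\end{lemma}
\begin{proof}
We recognize a monochrome column by row queries, apply \eqref{eq:mono}, and restart all data structures. So suppose that column $i$ is not monochrome. Let $z<i$ be the last monochrome column, and let $j_0=\low(z)$. A cell of column $i$ in $J$ is reachable iff a path within $J$ leads to it from one of the following sources:
\begin{itemize}
\item[(a)] the cell $(z,j_0)$, provided $j_0<\infty$;
\item[(b)] a cell $(h,f)$ with $z<h\le i$ and $e(h)=1$.
\end{itemize}

\emph{Computing $\low(i)$.} For source (a), apply Lemma~\ref{lem:corner} to the rows $[j_0,l]$ and the columns $z,\dots,i$. This requires only two running maxima and a flag.

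Call a source $h$ of type (b) \emph{alive} if \eqref{eq:alive} holds for the columns $h,\dots,i$, and keep the alive sources on a stack in order of time. At time $i$ we push $i$ if $e(i)=1$. A source $h$ now dies iff $\max_{h\le h'\le i}b_{h'}\le w_i$. This maximum is nonincreasing in $h$, so the dying sources are at the top of the stack, and we pop them. The lowest row reached from an alive source $h$ is $\max_{h\le h'\le i}w_{h'}$, which is smallest for the top of the stack. Both kinds of range maxima are available in $O(\log N)$ time from a balanced tree. The smaller of the two rows found for (a) and (b) is $\low(i)$.

\emph{Computing $\tp(i)$.} Among the columns $z+1,\dots,i$, the one with the largest white set has a black row. By nestedness, this row is black in all of them. Hence no source of type (b) reaches $(i,l)$. It follows that $\tp(i)=1$ iff $j_0<\infty$ and some path within $J$ leads to $(i,l)$ from a cell $(z,j)$ with $j\ge j_0$.

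Let $w'_h$ be the last white row of column $h$ in $J$. Let $b'_h$ be the last black row, or $f-1$ if there is none. Apply Lemma~\ref{lem:corner} to the diagram rotated by $180^\circ$. It shows that such a path exists iff every $h\in[z,i]$ satisfies
\[
w'_h\ge j_0\qquad\text{and}\qquad w'_h>\min_{h\le h'\le i}b'_{h'}.
\]
The first condition needs only a flag. For the second, keep in a heap the values $w'_h$ that do not yet satisfy it. At time $i$, insert $w'_i$ and delete all values larger than $b'_i$. The condition holds iff the heap is then empty.
\end{proof}

\subsection{\Frechet{} distance for $\kappa$-bounded curves}

We sweep $\mathcal M$ from left to right, and compute the state of every visited piece. A root that is not cut is entirely black, so its state is trivial and is not stored. At time $i$ we find the cut roots in a dictionary of unit grid cells, and sort them by row. We then traverse the visited pieces below them depth first, in increasing row order. A visited piece $v$ is handled as follows.
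\begin{enumerate}
\item Obtain the state of $v$ at time $i-1$. If $v$ was visited then, or if $i=1$, the state is stored or trivial. Otherwise column $i-1$ is monochrome on the parent, by Observation~\ref{obs:mono}. The state of $v$ then follows in constant time from that of the parent.
\item If an epoch of $v$ starts at time $i$, scan $\pi$ to the end of the epoch and decide whether it is narrow. Since $v$ is visited throughout the epoch, this costs $O(1)$ per visit.
\item If $v$ is in a wide epoch, process its children and combine their states.
\item If $v$ is terminal, read its entry bit from the $\tp$ bits, at times $i-1$ and $i$, of the preceding terminal piece. That piece has just been processed, or is an uncut root. If $v$ is not cut, apply \eqref{eq:mono}. Otherwise apply Lemma~\ref{lem:online} to the current epoch; its hypothesis holds by Observation~\ref{obs:mono}.
\end{enumerate}
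A viable path exists iff the $\tp$ bit of the last root is $1$ at time $n$.

By Lemmas~\ref{lem:count} and~\ref{lem:query}, in the Euclidean case one level of one column costs
\[
O\bigl(\kappa^{d-1}c_r\,(r/\mu)^{\max\{d-3,0\}}\log^2N\bigr)=O\bigl(\kappa^{d-1}\mu^{-\gamma}\log^2N\bigr).
\]
For other norms there are no narrow epochs and no row queries, and $c_r\le\mu^{1-d}$ gives the same bound. There are $O(\log(2/\eps))$ levels, so the decision procedure takes $O((m+nK)\log^2N\log(2/\eps))$ time. Lemma~\ref{lem:search} now yields the main result.

\begin{theorem}\label{thm:upper}
Let $\pi$ be any polygonal curve with $n$ vertices in $\R^d$, and let $\sigma$ be a $\kappa$-bounded polygonal curve with $m$ vertices. An $\eps$-approximation of $\dD(\pi,\sigma)$ can be computed deterministically, without knowing $\kappa$, in
\[
O\Bigl(\Bigl(m+\frac{n\kappa^{d-1}}{\eps^{\gamma}}\Bigr)\log^4\frac{n+m}{\eps}\Bigr)
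\]
time. Here $\gamma=\max\{d-2,1/2\}$ for the Euclidean norm, and $\gamma=d-1$ for any other fixed norm.
\end{theorem}

\section{Matching Lower Bounds}\label{sec:lower}

In the \emph{Orthogonal Vectors} problem we are given sets $A,B\subseteq\{0,1\}^D$ of $n$ vectors each, and ask whether some $a\in A$ is orthogonal to some $b\in B$. The \emph{Orthogonal Vectors Hypothesis} (OVH) states that there is no $\zeta>0$ for which the instances with $D\le n^\zeta$ can be solved in $O(n^{2-\zeta})$ time \cite{GIKW}. This is weaker than the version with logarithmic dimension. OVH was traditionally derived from the Strong Exponential Time Hypothesis \cite{Wil}, whose refutation has recently been announced \cite{OAI}. That does not refute OVH, and we assume only OVH.

We first encode orthogonality in a one-dimensional problem, and then lay this problem out along a $\kappa$-bounded curve. Forcing diagonal steps by parity, and selecting one vector by start and finish vertices, are devices of Bringmann \cite{Bri}. Spreading a hard instance along a base curve is also the approach taken for low-density curves in \cite{CHUR}.

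\subsection{A problem on the line}

In this subsection every row carries an integer \emph{value} in $[-2,3]$. Every column carries a \emph{test} of the form ``$\ge\tau$'' or ``$\le\tau$''. A cell is white iff the value passes the test. Let $E=3D+6$ and $P=2E$.

The \emph{text} of the vectors $b^0,\dots,b^{t-1}$ has rows $0,\dots,2tP-1$. For $j=gP+\rho$ with $0\le\rho<P$, rows $2j$ and $2j+1$ have the values
\[
H_j=\begin{cases}3&\text{if }\rho=0,\\ 2-b^g_\nu&\text{if }\rho=3\nu+3,\ 1\le\nu\le D,\\ 2&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad
L_j=\begin{cases}-1&\text{if }\rho\in\{2,E\},\\ -2&\text{otherwise.}\end{cases}
\]
The \emph{pattern} of the vectors $a^0,\dots,a^{s-1}$ has columns $2,\dots,2sP-2$. Every odd column tests ``$\le-1$''. For $i=gP+\rho$, column $2i$ tests ``$\ge\alpha_i$'', where
\[
\alpha_i=\begin{cases}3&\text{if }i\in\{1,\ sP-1\},\\ -1&\text{if }\rho\in\{3,E\},\\ 1+a^g_\nu&\text{if }\rho=3\nu+3,\ 1\le\nu\le D,\\ 1&\text{otherwise.}\end{cases}
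\]
A path \emph{crosses} the pattern if it leads from its first column to its last, starting and ending in any rows of the text.

\begin{lemma}\label{lem:line}
(i) If some path crosses the pattern, then some $a^g$ is orthogonal to some $b^{g'}$.

(ii) If $a^g$ is orthogonal to $b^{g+\Delta}$, where $0\le\Delta<t-s$, then the pattern is crossed by a path all of whose cells $(c,r)$ satisfy $|r-c-2\Delta P|\le2$.
\end{lemma}
\begin{proof}
The \emph{offset} of a cell $(c,r)$ is $r-c$ modulo $2P$. A step changes it by at most one. Cells $(2i+1,2j+1)$ are always white, and cells $(2i+1,2j)$ are always black. A cell $(2i,2j+1)$ is white iff $\alpha_i=L_j=-1$. So the white cells of odd offset are the cells $(2i,2j+1)$ with
\[
(i,j)\equiv(3,2),\quad(E,E),\quad(3,E),\quad\text{or}\quad(E,2)\pmod P.
\]
Their offsets are $-1$, $1$, $2E-5$ and $2E+5$, respectively. As $E\ge9$ and $2P=4E$, all cells of offset $\pm3$ are black.

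(i) White cells have offset $-2$ in the first column and offset $2$ in the last. Hence a crossing path goes from offset $-2$ to offset $2$, and stays within $[-2,2]$. Take its first cell of offset $1$, and the last cell of offset $-1$ before that. Between them the path moves diagonally at offset $0$. It does so from a column $2i$ with $i\equiv3$ to a column $2i'$ with $i'\equiv E\pmod P$. Write $i=gP+3$. For some $g'$, the path then contains the cells $(2(gP+\rho),2(g'P+\rho))$ for all $3\le\rho\le E$. Taking $\rho=3\nu+3$ gives $2-b^{g'}_\nu\ge1+a^g_\nu$ for every $\nu$, which is orthogonality.

(ii) Start at $(2,2\Delta P)$. Move diagonally to column $2(gP+3)$, and go up two rows. Move diagonally to column $2(gP+E)$, and go up two rows again. Then move diagonally to $(2sP-2,\,2(s+\Delta)P)$.

The two cells of odd offset on this route are white by the list above, and the first and last cells have value $3$. Any other cell $(2i,2j)$ on the route can be black only if $\alpha_i=2$ and $H_j=1$, which requires $i\equiv j\equiv0\pmod3$. This is impossible at offsets $\pm2$, because $3$ divides $P$. At offset $0$ it is excluded by orthogonality.
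\end{proof}

\subsection{Base curves}

Fix $\theta\in(0,1)$; hidden constants may now also depend on $\theta$. Let $k\ge1$ be an integer, and let $\mu>0$ be smaller than a suitable constant. A \emph{base curve} is a polygonal curve $\beta$ in $\R^{d-1}$, parameterized linearly between its vertices $\beta(0),\beta(1),\dots$, such that for all real parameters $s\le t$,
\begin{equation}\label{eq:base}
\diam\beta[s,t]+\mu\min\{1,t-s\}=O\bigl(k\,\|\beta(s)-\beta(t)\|\bigr).
\end{equation}
Given values $v_j\in[-2,3]$, the \emph{lift} of $\beta$ is the curve in $\R\times\R^{d-1}$ with vertices $(\mu v_j,\beta(j))$. Its first coordinate varies by at most $5\mu\min\{1,t-s\}$ on $[s,t]$. By \eqref{eq:base}, \emph{every lift is $O(k)$-bounded}.

The following base curves are generalized von Koch curves, in the spirit of \cite{Ass}. They are constructed in Appendix~\ref{app:koch}.

\begin{lemma}\label{lem:koch}
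Let $e\in\{d-2,d-1\}$ with $e\ge1$, and let $\lambda_0=1/(2d)$. In time linear in its size, one can construct a path $\beta$ along the edges of a cubic lattice in $\R^{d-1}$ of spacing $\Theta(\mu/k)$, from the origin to $(\lambda_0,0,\dots,0)$, with the following properties.
\begin{itemize}
\item[(i)] Its number $M$ of edges is $\Omega(k^{d-1}\mu^{-\theta e})$ and $O(k^{d-1}\mu^{-e})$.
\item[(ii)] It lies in $[0,\lambda_0]\times[-\lambda_0/5,\lambda_0/5]^{d-2}$. If $e=d-2$, its last coordinate is at most $\mu/12$ in absolute value.
\item[(iii)] It is a base curve, and so is any concatenation of consecutive translates of it along the first axis.
\end{itemize}
\end{lemma}

\subsection{Placing the vertices}

\begin{lemma}\label{lem:reduce}
Let the norm be Euclidean or polyhedral. There is a number $W$, which is $\Omega(k^{d-1}\mu^{-\theta\gamma})$ and $O(k^{d-1}\mu^{-\gamma})$, with the following property. Let $A',B'\subseteq\{0,1\}^D$ be nonempty, with $|A'|\le n/D$ and $|B'|\le W/(100D)$. In $O(n+W)$ time one can construct a curve $\pi$, an $O(k)$-bounded curve $\sigma$, and a number $\delta$, such that $\dD(\pi,\sigma)\le\delta$ if $A'\times B'$ contains an orthogonal pair, and $\dD(\pi,\sigma)\ge(1+\mu/9)\delta$ otherwise.
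\end{lemma}
\begin{proof}
We use one placement for the Euclidean plane and for polyhedral norms, and another for Euclidean spaces of dimension $d\ge3$. Note that $P\le18D$.

\medskip\noindent\emph{The Euclidean plane and polyhedral norms.}
We choose linear coordinates $(x,y)\in\R\times\R^{d-1}$, a base curve $\beta$ of unlimited length, and $W$, such that $\|(x,y)\|\ge|x|$ always, and
\begin{equation}\label{eq:band}
\|(x,\ \beta(r)-\beta(c))\|\le1\qquad\text{whenever }|x|\le1-\mu/2\text{ and }|r-c|\le W.
\end{equation}
In the Euclidean plane, take $\beta(j)=j\mu/k$ and $W=k/\sqrt{2\mu}$. Then \eqref{eq:band} holds because $(1-\mu/2)^2+\mu/2\le1$.

For a polyhedral norm, choose the coordinates so that a facet of the unit ball lies in the hyperplane $x=1$ and contains all points $(1,y)$ with $\|y\|_2\le1$. By symmetry and convexity, the unit ball lies in the slab $|x|\le1$ and contains the cylinder $|x|\le1$, $\|y\|_2\le1$. Take the concatenated translates from Lemma~\ref{lem:koch} with $e=d-1$, and let $W=M$. Vertices at most $M$ steps apart lie in two consecutive translates, so their Euclidean distance is at most $2\lambda_0\sqrt d\le1$. This gives \eqref{eq:band}.

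Take the pattern of the $s=|A'|$ vectors of $A'$. Add a first column $1$ and a last column $2sP-1$, both with the test ``$\le3$'', which every value passes. Take the text of $t=s+|B'|$ vectors obtained by listing $B'$ cyclically.

A viable path crosses the pattern, so by Lemma~\ref{lem:line}(i) it yields an orthogonal pair. Conversely, every pair in $A'\times B'$ occurs as $(a^g,b^{g+\Delta})$ with $0\le\Delta<|B'|$. If the pair is orthogonal, extend the path of Lemma~\ref{lem:line}(ii) through the two added columns. This gives a viable path whose cells satisfy $|r-c|\le2P|B'|+2\le W$.

Let $\sigma$ be the lift of $\beta$ by the values of the text. For column $c$, give $\pi$ the vertex $(x_c,\beta(c))$, where
\begin{equation}\label{eq:place}
x_c=1+\mu(\tau-\tfrac12)\ \text{ for the test ``$\ge\tau$''},\qquad x_c=-1+\mu(\tau+\tfrac12)\ \text{ for the test ``$\le\tau$''}.
\end{equation}
The first coordinates of two vertices differ by at most $1-\mu/2$ if the test is passed, and by at least $1+\mu/2$ if it is failed. With \eqref{eq:band}, this proves the lemma for $\delta=1$.

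\medskip\noindent\emph{Euclidean spaces with $d\ge3$.}
We now allow rows that carry a pair $(v,w)$. Such a row passes ``$\le\tau$'' iff $v+w\le\tau$, and passes ``$\ge\tau$'' iff $v-w\ge\tau$. An ordinary value $v$ is the pair $(v,0)$. Let
\[
O=(0,-3),\qquad S=(0,3),\qquad F=(1,3),
\]
and let $X$ and $Y$ be the tests ``$\le3$'' and ``$\ge-2$''. Every ordinary value passes both $X$ and $Y$. Among $X$, $Y$ and the tests occurring in patterns, the row $O$ passes all, $S$ passes only $X$, and $F$ passes only $Y$.

The rows are $O$, $S$, a text, $F$, $O$. The text is that of $B'$ with its last vector listed twice. For each $a\in A'$ in turn, the columns are $X$, the pattern of the single vector $a$, and $Y$.

Suppose that $a$ is orthogonal to a vector of $B'$. Follow the first row to the $X$ column of $a$, and go up. Cross the pattern of $a$ by Lemma~\ref{lem:line}(ii). Then go up the next $Y$ column, and follow the last row. This path is viable. Conversely, a viable path visits $S$ in an $X$ column, and later visits $F$ in a $Y$ column. In between it crosses a whole pattern within the text. By Lemma~\ref{lem:line}(i), there is an orthogonal pair.

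Take $\beta$ from Lemma~\ref{lem:koch} with $e=d-2$, and let $W=M$. Pad the text to exactly $M+1$ rows by repeating its last row, which does not affect the existence of a viable path. Write the points of $\R^{d-1}$ as $(z,h)\in\R^{d-2}\times\R$. On $\beta$ we have $\|z\|\le1/2$ and $|h|\le\mu/12$.

We bend $\beta$ onto the unit sphere. Let $\varphi(z)$ be the piecewise multilinear interpolant of $\sqrt{1-\|z\|^2}$ on the lattice of $\beta$. It is $O(1)$-Lipschitz in the relevant region, and affine on each lattice edge. The map $(z,h)\mapsto(z,h+\varphi(z))$ is therefore bi-Lipschitz, and takes $\beta$ to a polygonal base curve $\beta'$. The vertices of $\beta'$ are within $\mu/8$ of the unit sphere. Both facts remain true if the square roots are rounded to multiples of $\mu/(100k)$.

The text rows are placed on the lift of $\beta'$. Each of the four other rows $(v,w)$ is placed at $(\mu v,y)$, where $y=(z_1,0,\dots,0,h)$ with $h>0$ and $\|y\|=1+\mu w$, up to the same rounding. Their coordinates $z_1$ are, in order, $-2\mu$, $-\mu$, $\lambda_0+\mu$ and $\lambda_0+2\mu$.

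The four new edges have length $O(\mu)$, and each advances $z_1$ by $\mu$, while the lift lies in the slab $0\le z_1\le\lambda_0$. So for any points $q,q'$ of $\sigma$, the part of $\sigma(q,q')$ on the new edges has length $O(\|q-q'\|)$. The rest is a subcurve of the lift whose endpoints are $O(\|q-q'\|)$ apart. Hence $\sigma$ is $O(k)$-bounded.

Column $c$ is placed at $(x_c,0)$, with $x_c$ as in \eqref{eq:place}. Every row $(v,w)$ is at a point $(\mu v,y)$ with $\|y\|=1+\mu(w+\xi)$ and $|\xi|\le1/8$. Its squared distance to the vertex of a column is
\[
2+2\mu(u+\xi)+O(\mu^2),\qquad\text{where}\quad
u=\begin{cases}v+w-\tau-\frac12&\text{for ``$\le\tau$'',}\\ \tau-\frac12-(v-w)&\text{for ``$\ge\tau$''.}\end{cases}
\]
We have $u\le-1/2$ if the test is passed, and $u\ge1/2$ otherwise. For small $\mu$, the squared distance is at most $2$ in the first case, and at least $2+\mu/2$ in the second. Since $\sqrt{1+\mu/4}\ge1+\mu/9$, the lemma holds with $\delta=\sqrt2$.
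\end{proof}

\begin{theorem}\label{thm:lower}
Fix $d\ge2$, the Euclidean norm or a polyhedral norm, and $\eta\in(0,1)$. There is a constant $\kappa_0$ with the following property. Let $\xi_1,\xi_2\ge0$ be fixed and not both zero, and put $\kappa=\kappa_0n^{\xi_1}$ and $\eps=n^{-\xi_2}/\kappa_0$. Unless OVH fails, no algorithm $\eps$-approximates the discrete \Frechet{} distance between two curves in $\R^d$ with at most $n$ vertices, one of them $\kappa$-bounded, in time
\[
O\bigl(n\cdot\min\{n,\ \kappa^{d-1}/\eps^\gamma\}^{1-\eta}\bigr).
\]
\end{theorem}
\begin{proof}
An algorithm for given $\kappa$ and $\eps$ also works for smaller $\kappa$ and larger $\eps$. Decreasing $\xi_1$ and $\xi_2$ if necessary, we may thus assume that $K=O(n)$ and $K=n^{\Omega(1)}$.

Apply Lemma~\ref{lem:reduce} with $\theta=1-\eta/2$, $k=\lceil n^{\xi_1}\rceil$ and $\mu=20\eps$. If $\kappa_0$ is large enough, then $\mu$ is small enough and $\sigma$ is $\kappa$-bounded. Moreover, $W=\Omega(K^\theta)$ and $W=O(n)$. An $\eps$-approximation separates the two cases of the lemma, since $(1-\eps)(1+20\eps/9)>1+\eps$ for $\eps<1/10$.

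Take an Orthogonal Vectors instance with $D\le n^\zeta$, where $\zeta>0$ is small. Split $A$ into $O(D)$ groups and $B$ into $O(nD/W)$ groups, of the sizes allowed by the lemma. Each pair of groups gives curves with $O(n)$ vertices, which the assumed algorithm handles in $O(nK^{1-\eta})$ time. The total time is $O(D^2n^2K^{-\eta/2})$. This is $O(n^{2-\zeta})$ if $\zeta$ is small enough.
\end{proof}

The exact quadratic algorithm \cite{EM} covers the case $K>n$. Together with it, Theorems~\ref{thm:upper} and~\ref{thm:lower} identify $n\min\{n,K\}$ as the conditional complexity of the problem, up to an arbitrarily small loss in the exponent.

\section{Conclusions and Discussion}

We determined, assuming OVH, the optimal exponents of $\kappa$ and $1/\eps$ for approximating the discrete \Frechet{} distance between an arbitrary curve and a $\kappa$-bounded one. The answer reflects how two spheres can meet. Euclidean spheres in dimension $d\ge3$ cross in a set of dimension $d-2$. Tangent circles stay within $\eps$ of each other along an arc of length about $\sqrt\eps$. Polyhedral spheres can share a whole facet.

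Several questions remain. The constant $\kappa_0$ depends on $\eta$, so a smaller exponent of $1/\eps$ may be possible for a fixed small $\kappa$. In the plane and for polyhedral norms, our hard instances need $m=\Omega(n)$, and a much shorter $\sigma$ may be easier. Finally, our results concern only the discrete distance. We do not know the optimal exponents for the continuous distance, or for the case where both curves are $\kappa$-bounded.

\appendix
\section{Proof of Lemma~\ref{lem:search}}\label{app:search}

We have $\delta^*=0$ iff the two sequences agree after consecutive duplicates are removed. So assume $\delta^*>0$. The value $\delta^*$ is a distance between two vertices. A well-separated pair decomposition \cite{CK} gives, in $O(N\log N)$ time, a set of $O(N)$ numbers that approximate every nonzero such distance within a constant factor. After scaling these numbers, one of them lies in $[\delta^*,C\delta^*]$, where $C$ is a known constant.

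Add $0$ to the set, with the answer ``no''. The largest number has the answer ``yes''. Binary search with accuracy $1$ finds consecutive numbers $x<y$ with answers ``no'' and ``yes''. Then $x<\delta^*\le2y$. Also $y\le C\delta^*$, since $y$ is the smallest number of the set above $x$.

Now search, with accuracy $\eps/3$, a geometric progression of ratio $1+\eps/3$ that runs from $y/(4C)$ to just beyond $2y$. Its two ends have the answers ``no'' and ``yes''. After $O(\log(2/\eps))$ calls we obtain $x'$ with $x'<\delta^*\le(1+\eps/3)^2x'$. This number is an $\eps$-approximation. \qed

\section{Proof of Lemma~\ref{lem:koch}}\label{app:koch}

\paragraph{The generator.}
For integers $g,e\ge1$, we define a self-avoiding lattice path in $\mathbb Z^e$ from the origin to $(6g,0,\dots,0)$. Fix a Hamiltonian path of the grid $\{0,\dots,g\}^{e-1}$ that starts at the origin. Follow the first axis to $x_1=2g$. In each of the $2g$ slices $x_1=2g,\dots,4g-1$, traverse the Hamiltonian path, alternately forward and backward, moving to the next slice by a single step. This ends on the axis, and we follow the axis to $x_1=6g$. The generator has between $g^e$ and $(6g)^e$ edges. It leaves the axis only inside the box $[2g,4g]\times[0,g]^{e-1}$.

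\paragraph{Refinement.}
To \emph{refine} a self-avoiding lattice path of spacing $\ell$, replace each edge by a copy of the generator, scaled by $\ell/(6g)$ and oriented along that edge. The result is a lattice path of spacing $\ell/(6g)$. Each copy stays within $L_\infty$-distance $\ell/6$ of its edge, and leaves the edge only at distance at least $\ell/3$ from both ends. So different copies meet only at shared endpoints, and the new path is self-avoiding.

Under repeated refinement, the descendants of an edge of length $\ell$ stay within $L_\infty$-distance $\ell/6+\ell/36+\dots=\ell/5$ of it. By induction, they also stay between the two hyperplanes orthogonal to the edge through its endpoints. Indeed, a child edge either lies on the edge itself, or is at least two child lengths away from these hyperplanes.

\paragraph{The curve.}
Choose a constant $g$ with $g\ge(6g)^\theta$. Start from one edge of length $\lambda_0$ on the first axis. Refine it in $\R^e$ with parameter $g$, until the spacing $\lambda$ is at most $\mu/2$ for the first time. Then $\lambda=\Theta(\mu)$, and the number of edges lies between $(\lambda_0/\lambda)^{\theta e}$ and $(\lambda_0/\lambda)^e$. Refine once more, now in $\R^{d-1}$ and with parameter $k$. The final spacing is $\lambda'=\lambda/(6k)$, and this last step moves the curve by at most $\lambda/6\le\mu/12$ in each coordinate. Properties (i) and (ii) follow.

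For (iii), a concatenation of translates arises in the same way from a straight path with several initial edges. Suppose first that $\beta(s)$ and $\beta(t)$ lie on equal or adjacent edges of the final path. Their Euclidean distance is then at least $\lambda'(t-s)/\sqrt2$, while $\beta[s,t]$ has length $\lambda'(t-s)$. This gives \eqref{eq:base}.

Otherwise, consider the first stage at which the two ancestor edges are vertex-disjoint, and let $\ell\ge\lambda'$ be the spacing at that stage. Vertex-disjoint lattice edges are at $L_\infty$-distance at least $\ell$. Hence
\[
\|\beta(s)-\beta(t)\|\ge3\ell/5=\Omega(\mu/k).
\]
If this is the initial stage, then $\beta[s,t]$ stays within $O(\ell)$ of a segment of the axis, and its diameter is $O(\|\beta(s)-\beta(t)\|)$. If not, then $\beta[s,t]$ descends from at most two consecutive edges of the previous stage. These have length at most $6\max\{g,k\}\,\ell$, so $\diam\beta[s,t]=O(k\ell)$. In both cases \eqref{eq:base} holds. \qed

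\end{document}
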